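\documentclass[12pt,twoside]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\loc}{loc}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\past}{{\downarrow}}
\newcommand{\fut}{{\uparrow}}

\begin{document}
\title[Expressive completeness of TrPTL]{Expressive completeness of Thiagarajan's temporal logic over infinite traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Mazurkiewicz trace is the partially ordered set of actions performed by finitely many processes that synchronize on the actions they share. Thiagarajan's logic TrPTL describes infinite traces by means of one {\em next} and one {\em until} operator for each process. All of its formulas translate into first-order logic, and we are interested in the long-standing question of the converse.

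We prove that, over every distributed alphabet, each first-order property of infinite traces can be expressed in TrPTL, and even in its connected fragment. With regular connectives in place of until, one obtains exactly monadic second-order logic. We then determine the alphabets for which the future of an event can be described by starting only from the processes that take part in it.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we prove that the temporal logic TrPTL, introduced in 1994 for the specification of non-terminating concurrent systems, expresses every first-order property of their runs.

Let $A$ be a finite alphabet of actions, each of which involves some of the members of a finite set $P$ of processes. A word over $A$ determines a {\em trace}, the partial order generated by the order in which each process sees its own actions. In \cite{Thi}, Thiagarajan equipped every process $p$ with two operators:
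\begin{itemize}
\item $\langle a\rangle_p\,\varphi$ says that the next action of $p$ is $a$, and that $\varphi$ holds after it;
\item $\varphi\U_p\psi$ says that $\varphi$ holds along $p$ until $\psi$ does.
\end{itemize}
The resulting logic is TrPTL. A formula is {\em connected} if it passes from one process to another only at an action shared by the two.

When there is a single process, TrPTL is linear temporal logic, which is equivalent to first-order logic ($\FO$) by Kamp's theorem \cite{Kamp,GPSS}. In general TrPTL is contained in $\FO$. The questions whether the two are equivalent, and whether connected formulas are weaker than arbitrary ones, go back to the early work on the subject \cite{Thi,MT,TH}; to our knowledge both have remained open.

Analogues of Kamp's theorem were instead obtained for other logics. Those of Thiagarajan and Walukiewicz \cite{TW} and of Diekert and Gastin \cite{DG02} have an until ranging over global states, which makes satisfiability non-elementary \cite{Wal98}. Those of Adsul and Sohoni \cite{AS} and of Gastin and Mukund \cite{GM} are local, but use past operators. The closest result for infinite traces is due to Diekert and Gastin \cite{DG06}, whose complete logic is local and looks only at the future. Its operators, however, can jump from an event to the first event of any process in its causal future, whether or not that process takes part in the event.

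Logics that move only along processes have been studied on finite traces, in their mirror form with past operators. Adsul, Gastin, Sarkar and Weil \cite{AGSW} proved first-order completeness for acyclic architectures, and for all architectures once certain constants are added, which compare the nearest events of different processes. Adsul, Gastin, Kulkarni and Weil \cite{AGKW} showed that these constants can be defined by regular expressions along processes, and so captured monadic second-order logic ($\MSO$) on finite traces. This approach is not available for infinite traces. There, no future operators along processes can define the constants, however powerful they are: see Example \ref{triangle}. We nevertheless prove the following statement, which is contained in Theorem \ref{main}.

\begin{thm}
Over every distributed alphabet, first-order logic, TrPTL and the connected fragment of TrPTL define the same sets of infinite traces. If regular connectives along processes are allowed, the connected fragment defines exactly the $\MSO$-definable sets.
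\end{thm}

Our concern is with infinite traces, which are the models of \cite{Thi}. Finite traces are admitted throughout because the proof cuts a trace into pieces that may be finite.

The strategy resembles that of Collina and D'Andrea \cite{CD}. To realize Kiselman's semigroup, they build a universal update system on an acyclic graph. Each vertex stores the canonical form of a truncated part of the update word, and a {\em join} of these overlapping records gives back the canonical form of the whole word, which no single vertex needs to know. A connected formula is a similar system, supported on the acyclic graph of its subformulas. We let each process record data on a few slices of the trace, and we join the records to recover the logical type of the trace.

The main difficulty is to align the records. A system that looks at the future is evaluated from right to left, and an infinite word offers no initial state to start from. We show that the missing information is a single parameter with finitely many values, the {\em phase} of the word. An individual event may be unable to see the phase, but the processes determine it together at the beginning of the word.

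Some other ingredients have precedents. Our countdowns are logical clocks in the spirit of Lamport \cite{Lam}. Addressing events through paths of letters, and marking the places where the addressed event changes, are ideas from \cite{AGKW}, where the marks are counted modulo an integer. A bounded lag between processes is exploited in \cite{BMSS}, where it is a hypothesis. Finally, a local fixpoint calculus equivalent to $\MSO$ is given in \cite{Wal02}; its recursion is not confined to one process.

Section \ref{logic} recalls traces and TrPTL, and Section \ref{combo} replaces formulas with the more convenient notion of local observable. Section \ref{types} collects two classical tools. The join is the subject of Section \ref{join}. In Section \ref{universal} we state the main result and construct the slices, and Section \ref{proof} completes the proof. In Section \ref{single} we characterize the alphabets for which completeness holds at every single event.

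\section{Temporal logic over traces}\label{logic}
A {\em distributed alphabet} consists of
\begin{enumerate}
\item a finite non-empty set $A$ of {\em letters};
\item a finite set $P$ of {\em processes};
\item non-empty subsets $A_p\subseteq A$, $p\in P$, whose union is $A$.
\end{enumerate}
We put $\loc(a)=\{p\colon a\in A_p\}$. Two letters are {\em dependent} if some $A_p$ contains both. The {\em dependence graph} has vertex set $A$ and an edge between any two distinct dependent letters.

Let $A^\infty=A^*\cup A^\omega$. The positions $1,2,\dots$ of a word $w\in A^\infty$ are its {\em events}, and $\lambda(e)$ is the letter in position $e$. We call $e$ an {\em $a$-event} if $\lambda(e)=a$, and a {\em $p$-event} if $\lambda(e)\in A_p$. If $Y$ is a set of events, $w|Y$ is the word obtained by deleting all other positions.

Write $e\to f$ if $e<f$ and $\lambda(e),\lambda(f)$ are dependent. The {\em causal order} $\preceq$ is the reflexive and transitive closure of $\to$, and we set $\past e=\{f\colon f\preceq e\}$ and $\fut e=\{f\colon f\succeq e\}$. The {\em trace} of $w$ is its set of events, endowed with $\preceq$ and $\lambda$. Sentences of $\FO$ and $\MSO$ on traces are written in this signature. The words ``first'', ``next'' and ``after'' always refer to the order $<$.

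\begin{oss}\label{chains}
In a shortest chain $e_0\to e_1\to\dots\to e_r$ between two given events, the labels of $e_0,\dots,e_{r-1}$ are distinct: if $\lambda(e_i)=\lambda(e_j)$ with $i<j<r$, then $e_i\to e_{j+1}$. In particular, $r\le|A|$.
\end{oss}

\begin{defi}[\cite{Thi,MT}]
The formulas of TrPTL are given by
\[
\varphi::=\top\mid\neg\varphi\mid\varphi\vee\varphi\mid\langle a\rangle_p\,\varphi\mid\varphi\U_p\varphi\qquad(p\in P,\ a\in A_p).
\]
They are evaluated at {\em configurations} of a word $w$, i.e., at finite sets $X$ of events that are downward closed for $\preceq$. Given $X$ and $p$, let $e_1<e_2<\cdots$ be the $p$-events outside $X$, and put $X_i=\past e_i$. Put also $X_0=\past e_0$ if $e_0$ is the last $p$-event in $X$, and $X_0=\emptyset$ if there is none. Then
\begin{itemize}
\item $X\models\langle a\rangle_p\,\varphi$ if $e_1$ exists, $\lambda(e_1)=a$ and $X_1\models\varphi$;
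\item $X\models\varphi\U_p\psi$ if, for some $i\ge0$, we have $X_i\models\psi$ and $X_j\models\varphi$ for all $j<i$.
\end{itemize}
A formula {\em defines} the set of traces in which it holds at $\emptyset$.
\end{defi}

As is customary in questions of expressiveness, we have left out atomic propositions. {\em Extended} TrPTL has, in addition, regular connectives in the style of Wolper \cite{Wol}. For each $\MSO$-definable language $L\subseteq(\{0,1\}^n)^\infty$, the formula $L_p(\varphi_1,\dots,\varphi_n)$ holds at $X$ if the sequence of truth values of $(\varphi_1,\dots,\varphi_n)$ at $X_0,X_1,\dots$ belongs to $L$.

\begin{defi}
Let $\Phi_p$, $p\in P$, and $\Psi_a$, $a\in A$, be the smallest sets of formulas such that
\begin{itemize}
\item $\Phi_p$ contains $\top$ and is closed under $\neg$, $\vee$, $\U_p$ and, in the extended logic, under the connectives $L_p$;
\item $\Psi_a$ consists of the Boolean combinations of formulas from the sets $\Phi_q$, $q\in\loc(a)$;
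\item $\langle a\rangle_p\,\varphi\in\Phi_p$ whenever $a\in A_p$ and $\varphi\in\Psi_a$.
\end{itemize}
A formula is {\em connected} if it is a Boolean combination of formulas from the sets $\Phi_p$, $p\in P$.
\end{defi}

\begin{ex}\label{kamp}
If there is only one process, traces are words, and a formula holds at a prefix according to the remaining suffix. Kamp's theorem says that every $\FO$-definable set of finite or infinite words is defined by a formula built from $\top,\neg,\vee,\langle a\rangle$ and $\U$; see \cite{Kamp,GPSS} or the survey \cite{DG08}.
\end{ex}

\begin{ex}\label{triangle}
Take three processes, with alphabets $\{a,b\}$, $\{b,c\}$ and $\{c,a\}$. The traces of
\[
(abc)^\omega\qquad\text{and}\qquad(acb)^\omega
\]
are two different chains. In both of them, every process sees its two letters alternate. By induction on formulas, the truth of a formula of $\Psi_{\lambda(e)}$ at $\past e$ depends only on $\lambda(e)$, and not on which of the two words we are in. Thus no formula of $\Psi_a$, even an extended one, says that the next $b$ precedes the next $c$. The two traces are told apart only by asking the second process for its first action.
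\end{ex}

\section{Local observables}\label{combo}
From now on $\LL$ is either $\FO$ or $\MSO$. In the first case ``formula'' refers to TrPTL, in the second to extended TrPTL. Let $C$ be a finite set. A map $g$ from $C^\infty$ to a finite set is {\em definable} if each of its fibres is an $\LL$-definable set of words.

An {\em observable} $\theta$ assigns a value $\theta(w,e)$, taken from a fixed finite set, to each event $e$ of each word $w$. We omit $w$ when it is understood, and an observable that is only specified on some events takes a dummy value on the others. For $i\ge0$ we write
\[
\theta_p(w,i)=\theta(e_1)\theta(e_2)\cdots,
\]
where $e_1<e_2<\cdots$ are the $p$-events after position $i$, and $\theta_p(w)=\theta_p(w,0)$.

\begin{defi}\label{local}
The {\em local} observables form the smallest class such that
\begin{enumerate}
\item $\lambda$ is local;
\item every pointwise function of finitely many local observables is local;
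\item if $\theta$ is local and $g$ is definable, then $e\mapsto g(\theta_p(w,e))$, specified on $p$-events, is local.
\end{enumerate}
A map on $A^\infty$ is {\em readable} if it is a function of finitely many maps of the form $w\mapsto g(\theta_p(w))$, with $p\in P$, $\theta$ local and $g$ definable.

An observable is local {\em on} $\KK\subseteq A^\infty$ if it agrees with a local one on the words of $\KK$, and similarly for readable maps.
\end{defi}

\begin{oss}\label{closure}
\mbox{}
\begin{enumerate}
\item[$(i)$] Let $\theta$ be local and $b\in A$. On events whose label depends on $b$, the value of $\theta$ at the next $b$-event, or the absence of such an event, is local. Indeed, it can be read along a shared process.
\item[$(ii)$] If a property $\chi$ of events is local, so is ``some $f\succeq e$ satisfies $\chi$''. The property ``$\chi$ holds at $e$ or at some $f$ with $e\to f$'' is local, and by Remark \ref{chains} it suffices to iterate this step $|A|$ times.
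\item[$(iii)$] If $\theta$ is local and $Y$ is upward closed for $\preceq$, then $\theta(w|Y,e)=\theta(w,e)$ for all $e\in Y$, by induction on $\theta$.
\item[$(iv)$] By forming tuples, every readable map can be written as
\begin{equation}\label{normal}
w\mapsto F\bigl((g_p(\theta_p(w)))_{p\in P}\bigr),
\end{equation}
with a single local $\theta$ and one definable $g_p$ for each process.
\item[$(v)$] If $\rho$ is readable, then a map that is readable on the intersection of $\KK$ with each fibre of $\rho$ is readable on $\KK$.
\end{enumerate}
\end{oss}

\begin{prop}\label{dictionary}
\mbox{}
\begin{enumerate}
\item[$(i)$] The formulas of $\Phi_p$ express exactly the conditions $\theta(e_1)\theta(e_2)\cdots\in L$, where $e_1<e_2<\cdots$ are the $p$-events outside the configuration, $\theta$ is local and $L$ is $\LL$-definable.
\item[$(ii)$] A property of $a$-events $e$ is local if and only if it has the form $\past e\models\varphi$, with $\varphi\in\Psi_a$.
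\end{enumerate}
\end{prop}
\begin{proof}
If $e$ is a $p$-event, the $p$-events outside $\past e$ are those after $e$. Hence a condition as in $(i)$, evaluated at $\past e$, is an instance of Definition \ref{local}(3).

We pass from formulas to observables by induction on formulas. By the above, $(ii)$ for a formula $\varphi\in\Psi_a$ follows from $(i)$ for its components. Then $\langle a\rangle_p\,\varphi$ states a local property of $e_1$. The other connectives of $\Phi_p$ combine definable properties of the suffixes of $\theta(e_1)\theta(e_2)\cdots$ in an $\LL$-definable way.

For the converse, we show by induction on a local $\theta$ that there are formulas $\chi_{a,v}\in\Psi_a$ expressing $\theta(e)=v$ on $a$-events. Clauses (1) and (2) of Definition \ref{local} are immediate. For clause (3), and for $(i)$, it is enough to express $\theta(e_1)\theta(e_2)\cdots\in L$ in $\Phi_p$, given the $\chi_{a,v}$.

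If $\LL=\FO$, take a formula $\psi$ for $L$ as in Example \ref{kamp}. Translate it into $\psi'\in\Phi_p$ by replacing $\U$ with $\U_p$ and setting
\[
(\langle v\rangle\,\xi)'=\bigvee_{a\in A_p}\langle a\rangle_p\,(\chi_{a,v}\wedge\xi').
\]
By induction, $\psi'$ holds at a configuration exactly when the corresponding word $\theta(e_1)\theta(e_2)\cdots$ satisfies $\psi$. If $\LL=\MSO$, note that $\bigvee_{a\in A_p}\langle a\rangle_p\,\chi_{a,v}$ holds at $X_i$ if and only if $e_{i+1}$ exists and $\theta(e_{i+1})=v$, and apply a regular connective to these formulas.
\end{proof}

\section{Types of traces and bounded sums}\label{types}
Fix an integer $k$. The {\em $k$-type} of a structure, possibly empty, is the set of $\LL$-sentences of quantifier rank at most $k$ that it satisfies. Over a finite relational signature there are finitely many $k$-types.

Let $\tau(w)$ be the $k$-type of the set of events of $w$, endowed with $\to$ and $\lambda$, and let $M$ be the set of values of $\tau$. By Remark \ref{chains}, $\preceq$ is first-order definable from $\to$. Therefore the truth of a given $\LL$-sentence in the trace of $w$ depends only on $\tau(w)$, as soon as $k$ is large enough.

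The {\em ordered sum} of structures $\mathfrak B_j$, indexed by a chain $J$, is their disjoint union with the additional relation ``$x$ lies in an earlier summand than $y$''. We need the composition theorem for such sums; see \cite{BCL} for an exposition.

\begin{teo}[\cite{FV,She}]\label{FVS}
For every finite relational signature and every $k$ there is $k'$ such that the $k$-type of an ordered sum depends only on the $k'$-type of the chain $J$, labelled with the $k$-types of the summands.
\end{teo}

\begin{lem}\label{compose}
There is a definable map $\mu\colon M^\infty\to M$ with the following property. Let $Y_1,Y_2,\dots$ be a finite or infinite partition of the events of $w$, with empty parts allowed, such that $e\in Y_i$, $f\in Y_j$ and $e\to f$ imply $i\le j$. Then
\[
\tau(w)=\mu\bigl(\tau(w|Y_1)\,\tau(w|Y_2)\cdots\bigr).
\]
\end{lem}
\begin{proof}
For $e\in Y_i$ and $f\in Y_j$ with $i\ne j$, we have $e\to f$ if and only if $i<j$ and the labels are dependent. So $\to$ has a quantifier-free definition in the ordered sum of the parts. By Theorem \ref{FVS}, $\tau(w)$ is a function of the $k'$-type of the word $\tau(w|Y_1)\tau(w|Y_2)\cdots$. Extend this function arbitrarily to the remaining $k'$-types.
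\end{proof}

The second tool lets first-order logic add integers of both signs, provided that the partial sums stay bounded.

\begin{lem}\label{sums}
Let $I=\{-N,\dots,N\}$. There is an $\FO$-definable map $\sigma\colon I^\infty\to I$ such that, whenever all partial sums of $u$ lie in $I$, the value $\sigma(u)$ is the sum of $u$ if $u$ is finite, and the $\liminf$ of its partial sums if $u$ is infinite.
\end{lem}
\begin{proof}
Let the letter $s$ act on the state set $I$ by $x\mapsto\max(-N,\min(N,x+s))$. Every finite word acts by an order-preserving map $\gamma$. Each orbit of $\gamma$ is monotone, whence $\gamma^{2N+1}=\gamma^{2N}$. By the theorem of Sch\"utzenberger, McNaughton and Papert (see \cite{DG08}), an automaton satisfying such an identity accepts only $\FO$-definable sets of finite words. So the state reached from $0$ is an $\FO$-definable function of a finite word, and under our hypothesis it equals the sum. On infinite words, relativize its definition to prefixes and take the least value that occurs infinitely often.
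\end{proof}

\section{Joining the records of the processes}\label{join}
In this section the dependence graph is assumed to be connected. We show that $\tau$ is readable on a class of words as soon as they can be cut, in a locally recognizable way, into slices on which $\tau$ is readable.

Let $\KK\subseteq A^\infty$, and suppose that an integer $h(e)$ is attached to each event of each word of $\KK$. For $i\ge0$ and $a\in A$, let $h_a(i)$ be the value of $h$ at the first $a$-event after position $i$, or $0$ if there is none. Define $h_p(i)$, for $p\in P$, in the same way from $p$-events.

\begin{defi}
We call $h$ a {\em countdown} on $\KK$ if there is an integer $K\ge1$ such that
\begin{enumerate}
\item[(C1)] $e\preceq f$ implies $h(e)\ge h(f)$, and $h\ge0$ unless every letter of $A$ occurs infinitely often in the word;
\item[(C2)] $h(e)-h_a(e)\le K$ for all events $e$ and all letters $a$;
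\item[(C3)] for each $a$, the observable $\delta_a(e)=h(e)-h_a(e)$, specified on events whose label depends on $a$, is local on $\KK$.
\end{enumerate}
The {\em slices} of $w\in\KK$ are the words $w_j=w|h^{-1}(j)$, $j\in\mathbb Z$.
\end{defi}

\begin{oss}\label{count}
\mbox{}
\begin{enumerate}
\item[$(i)$] By (C1), $h_a(i)$ is non-increasing in $i$, and $h_p(i)=\max_{a\in A_p}h_a(i)$. Each $\delta_a$ takes values in $\{0,\dots,K\}$. On $p$-events,
\[
\Delta_p(e)=h(e)-h_p(e)=\min_{a\in A_p}\delta_a(e)
\]
is local on $\KK$.
\item[$(ii)$] By $(i)$ and (C2), $h(e)\le h_p(0)+K$ for all $e$ and $p$. Taking $a=\lambda(x)$ in (C2), we also get $h(e)\le h(x)+K$ whenever $x<e$.
\item[$(iii)$] If $e\le f$ are $p$-events, then $h(e)-h(f)$ is the sum of $\Delta_p(x)$ over the $p$-events $x$ with $e\le x<f$. The terms are non-negative integers. Hence, for fixed $s$, the equality $h(f)=h(e)-s$ is a first-order condition on the sequence of values of $\Delta_p$.
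\end{enumerate}
\end{oss}

\begin{lem}\label{restrict}
If $\theta$ is local, then $\theta^h(w,e)=\theta(w_{h(e)},e)$ is local on $\KK$.
\end{lem}
\begin{proof}
We use induction on $\theta$; only clause (3) of Definition \ref{local} needs an argument. Let $\theta(w,e)=g(\eta_p(w,e))$. Then $\theta^h(w,e)$ is obtained by applying $g$ to the values of $\eta^h$ at the $p$-events $f>e$ with $h(f)=h(e)$. By Remark \ref{count}$(iii)$, for each value of $\Delta_p(e)$ these events form a first-order definable set of positions in the word $(\eta^h,\Delta_p)_p(w,e)$. Relativize the definition of $g$ to this set.
\end{proof}

Fix a local $\theta$ and definable maps $g_p$. The {\em record} of the process $p$ on the $j$th slice is
\[
x_p(j)=g_p(\theta_p(w_j)).
\]

\begin{lem}\label{relay}
Let $p,q\in P$.
\begin{enumerate}
\item[$(i)$] For each integer $s>K|A|$, the observable $e\mapsto x_p(h(e)-s)$, specified on all events, is local on $\KK$.
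\item[$(ii)$] For each integer $s$, the map $w\mapsto x_p(h_q(0)-s)$ is readable on $\KK$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Let $a$ be at distance $r$ from $A_p$ in the dependence graph. We show by induction on $r$ that $x_p(h(e)-s)$ is local on $a$-events for every $s>rK$.

If $r=0$, then $e$ is a $p$-event, and all $p$-events of the slice $h(e)-s$ come after $e$. We must apply $g_p$ to the values of $\theta^h$ at these events, which is done by relativization as in Lemma \ref{restrict}.

If $r>0$, choose a neighbour $b$ of $a$ at distance $r-1$, and let $f$ be the next $b$-event. Then
\[
x_p(h(e)-s)=x_p(h(f)-s'),\qquad s'=s-\delta_b(e)>(r-1)K.
\]
There are finitely many possibilities for $s'$, so the claim follows from (C3), the inductive hypothesis and Remark \ref{closure}$(i)$. If $f$ does not exist, then $h(e)\le K<s$ by (C2), while $h\ge0$ by (C1). The slice is then empty, and its record is a constant.

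$(ii)$ Assume first that $q=p$. If $s<0$, or if there is no $p$-event, the record is the value of $g_p$ on the empty word. Otherwise apply Remark \ref{count}$(iii)$, with $e$ the first $p$-event, and relativize $g_p$ once more.

It now suffices to show that $h_p(0)-h_q(0)$ is bounded and readable on $\KK$. For $a\in A_p$, the difference $h_p(0)-h_a(0)$ is zero if there is no $p$-event or if the first one is labelled $a$. Otherwise it is the value of $\delta_a$ at the first $p$-event. This settles the case where $p$ and $q$ share a letter, and connectedness gives the general case.
\end{proof}

\begin{prop}\label{joinprop}
Let $h$ be a countdown on $\KK$, and suppose that all slices of all words of $\KK$ lie in $\KK'$. If $\tau$ is readable on $\KK'$, then it is readable on $\KK$.
\end{prop}
\begin{proof}
Write $\tau$ on $\KK'$ in the form \eqref{normal}, so that $\tau(w_j)=F((x_p(j))_{p\in P})$. Put $D=K|A|+1$ and fix a process $q$. By Lemma \ref{relay}, on $\KK$,
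\begin{equation}\label{slicetypes}
\tau(w_{h(e)-s})\text{ is local for }s\ge D,\qquad\tau(w_{h_q(0)-s})\text{ is readable for all }s.
\end{equation}

Let $e_1<e_2<\cdots$ be the $q$-events of $w\in\KK$, and let $H_i=h(e_i)$. If there are only $n$ of them, possibly $n=0$, put $H_{n+1}=0$. Thus $H_1=h_q(0)$ and $H_i-H_{i+1}=\Delta_q(e_i)$. Define
\[
Y_0=\{x\colon h(x)>H_1-D\},\qquad Y_i=\{x\colon H_i-D\ge h(x)>H_{i+1}-D\},
\]
with one set $Y_i$ for each $e_i$.

These sets partition the events. If there are finitely many $q$-events, this is because $h\ge0>-D$. If there are infinitely many, then every event $x$ precedes some $e_i$, and $h(x)\ge H_i-K>H_i-D$ by Remark \ref{count}$(ii)$. By (C1), Lemma \ref{compose} applies to this partition, and to the partition of each $w|Y_i$ into slices, listed by decreasing index.

For $i\ge1$, the set $Y_i$ consists of the slices $h(e_i)-s$ with $D\le s<D+\Delta_q(e_i)$. By \eqref{slicetypes}, there is a local $\eta$ with $\eta(e_i)=\tau(w|Y_i)$. By Remark \ref{count}$(ii)$, the set $Y_0$ consists of the slices $h_q(0)-s$ with $-K\le s<D$, so $\tau(w|Y_0)$ is readable on $\KK$. Finally,
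\[
\tau(w)=\mu\bigl(\tau(w|Y_0)\,\eta_q(w)\bigr),
\]
and $u\mapsto\mu(tu)$ is definable for each $t\in M$.
\end{proof}

\section{A universal family of formulas}\label{universal}
The following statement provides, for each quantifier rank, a finite family of connected formulas whose truth values decide all sentences of that rank. It will be proved in Section \ref{proof}.

\begin{prop}\label{readable}
For every distributed alphabet and every $k$, the map $\tau$ is readable.
\end{prop}

We first deduce the main result.

\begin{teo}\label{main}
Fix a distributed alphabet.
\begin{enumerate}
\item[$(i)$] For every $\FO$-sentence $\psi$ there is a connected TrPTL formula $\varphi$ with the following property. For all $w\in A^\infty$ and all configurations $X$ of $w$, we have $X\models\varphi$ if and only if the trace formed by the events outside $X$ satisfies $\psi$.
\item[$(ii)$] $\FO$, TrPTL and connected TrPTL define the same sets of traces.
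\item[$(iii)$] Both statements hold with $\MSO$ and extended TrPTL in place of $\FO$ and TrPTL.
\end{enumerate}
\end{teo}
\begin{proof}
$(i)$ By Proposition \ref{readable}, with $k$ large, the truth value of $\psi$ has the form \eqref{normal}. Let $Y$ be the complement of $X$. By Remark \ref{closure}$(iii)$, $\theta_p(w|Y)$ is the sequence of values $\theta(w,e)$ at the $p$-events outside $X$. Proposition \ref{dictionary}$(i)$ thus expresses each condition $g_p(\theta_p(w|Y))=v$ by a formula of $\Phi_p$. Take for $\varphi$ the Boolean combination prescribed by $F$.

$(ii)$ Setting $X=\emptyset$ in $(i)$ translates $\FO$ into connected TrPTL. Conversely, evaluating any TrPTL formula at $\emptyset$ only involves the configurations $\emptyset$ and $\past e$, and the semantic clauses are first-order in $e$.

$(iii)$ The same arguments apply with $\LL=\MSO$.
\end{proof}

Proposition \ref{readable} will be proved by induction on $|A|$, using two countdowns. For the rest of this section, assume that $|A|\ge2$ and that the dependence graph is connected. Fix a walk
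\[
z=z_1z_2\cdots z_m
\]
in this graph that visits every letter; thus $m\ge2$, and consecutive letters of $z$ are distinct and dependent. A word {\em avoids} $z$ if it has no events $e_1<\dots<e_m$ spelling $z$.

\begin{lem}\label{levels}
The words that avoid $z$ carry a countdown each of whose slices omits a letter of $A$.
\end{lem}
\begin{proof}
Let $\ell(e)$ be the length of the longest suffix of $z$ that is spelled by an increasing sequence of events of $\fut e$. Then $0\le\ell<m$, and (C1) and (C2) are clear. For $0\le j<m$,
\begin{equation}\label{ell}
\ell(e)\ge j+1\iff\text{some }f\succeq e\text{ has }\lambda(f)=z_{m-j}\text{ and }\ell(f)\ge j.
\end{equation}
From left to right, note that events spelling a suffix of $z$ form a causal chain. From right to left, note that an occurrence of $z_{m-j+1}\cdots z_m$ in $\fut f$ cannot use $f$, as consecutive letters of $z$ differ.

By \eqref{ell} and Remark \ref{closure}$(ii)$, $\ell$ is local, and (C3) follows from Remark \ref{closure}$(i)$. By \eqref{ell} with $f=e$, the $j$th slice omits $z_{m-j}$. All other slices are empty.
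\end{proof}

The second countdown will cut an arbitrary word into slices that avoid $z$. Declare all $z_m$-events to be {\em $m$-marked}. For $i<m$, a $z_i$-event $e$ is {\em $i$-marked} if there is an $(i+1)$-marked event $f>e$ with no $z_i$-event between $e$ and $f$. The $1$-marked events are called {\em ticks}. As $z_i$ and $z_{i+1}$ share a process, all these properties are local.

\begin{lem}\label{ticks}
\mbox{}
\begin{enumerate}
\item[$(i)$] If $e_1<\dots<e_m$ spell $z$, there is a tick $f$ with $e_1\le f<e_m$.
\item[$(ii)$] A finite or infinite interval of positions in which some letter does not occur contains fewer than $m$ ticks.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Put $f_m=e_m$, and let $f_i$ be the last $z_i$-event before $f_{i+1}$. By descending induction, $f_i$ exists, is $i$-marked and satisfies $f_i\ge e_i$. Take $f=f_1$.

$(ii)$ Between two $i$-marked events there is an $(i+1)$-marked one. If the interval omits $z_j$, it has no $j$-marked event, hence at most $j-1$ ticks.
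\end{proof}

For every integer $i\ge1$, set
\[
T(i)=\begin{cases}
\#\{\text{ticks}\ge i\}&\text{if $w$ has finitely many ticks},\\
-\#\{\text{ticks}<i\}&\text{otherwise}.
\end{cases}
\]
In both cases $T(i)-T(i+1)$ is $1$ at ticks and $0$ elsewhere. By Lemma \ref{ticks}$(ii)$, we are in the first case whenever some letter occurs only finitely often.

A {\em route} is a path $\alpha=a_0a_1\cdots a_r$ in the dependence graph, without repeated letters and with $a_r=z_1$. We call $a_0$ its {\em head}. Define $n_\alpha(i)$, for $i\ge1$, by $n_{z_1}=T$ and
\[
n_{a\beta}(i)=\begin{cases}
n_\beta(f)&\text{if $f$ is the first $a$-event with $f\ge i$},\\
0&\text{if there is no such event}.
\end{cases}
\]
In the language of \cite{CD}, this is an update system on the acyclic graph with arrows $a\beta\to\beta$. The word is read from right to left, and the letter $a$ makes each vertex $a\beta$ copy the state of $\beta$. The states are unbounded, so we work with their differences. Put $B=m|A|$ and
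\[
\iota_\alpha(e)=n_\alpha(e)-n_\alpha(e+1),\qquad d_{\alpha\beta}(i)=n_\alpha(i)-n_\beta(i).
\]

\begin{lem}\label{routes}
Let $\alpha,\beta$ be routes.
\begin{enumerate}
\item[$(i)$] One has $0\le T(i)-n_\alpha(i)<B$ and $0\le\iota_\alpha(e)\le B$. Moreover, $\iota_\alpha(e)=0$ unless $\lambda(e)$ is the head of $\alpha$. If there are finitely many ticks, $n_\alpha$ is non-negative and eventually zero.
\item[$(ii)$] The observable $\iota_\alpha$ is local, and $w\mapsto d_{\alpha\beta}(1)$ is readable.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ By induction on the route, $n_\alpha$ is non-increasing, is at most $T$, and is non-negative if there are finitely many ticks. By definition, it changes only at occurrences of the head.

We claim that $T(i)-n_\alpha(i)\le mr$ if $\alpha$ has $r$ edges. Let $\alpha=a\gamma$, and let $f$ be the first $a$-event with $f\ge i$. Then $T(i)-T(f)<m$ by Lemma \ref{ticks}$(ii)$, and $T(f)-n_\gamma(f)\le m(r-1)$ by induction. If $f$ does not exist, then $T(i)<m$ and $n_\alpha(i)=0$. As $r<|A|$, the stated bounds follow.

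$(ii)$ For a route $a\gamma$ we have
\begin{equation}\label{pending}
n_\gamma(i)-n_{a\gamma}(i)=\sum_{i\le x<f}\iota_\gamma(x),
\end{equation}
where $f$ is the first $a$-event with $f\ge i$. If there is none, the sum extends over all events $x\ge i$; the identity still holds, because $n_\gamma$ is then eventually zero.

Let $p$ be a process shared by $a$ and the head of $\gamma$. Only $p$-events contribute to \eqref{pending}, the terms are non-negative integers, and the total is less than $B$. So the sum is an $\FO$-definable function of the values of $(\lambda,\iota_\gamma)$ at the $p$-events $x\ge i$.

Now $\iota_{z_1}$ is the indicator of ticks, which is local. At an $a$-event $e$ we have $n_{a\gamma}(e)=n_\gamma(e)=n_\gamma(e+1)$, so $\iota_{a\gamma}(e)$ is given by \eqref{pending} with $i=e+1$. Hence every $\iota_\alpha$ is local, by induction on the route. Taking $i=1$ shows that each $n_\gamma(1)-n_{a\gamma}(1)$ is readable. Adding along routes, $T(1)-n_\alpha(1)$ and $T(1)-n_\beta(1)$ are readable, and so is their difference.
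\end{proof}

\begin{defi}
The {\em phase} $\rho(w)$ is the family of integers
\[
\rho_{\alpha\beta}=\limsup_{i\to\infty}d_{\alpha\beta}(i),
\]
indexed by the pairs of routes whose heads are dependent.
\end{defi}

By Lemma \ref{routes}$(i)$, $|d_{\alpha\beta}|<B$. Hence the phase takes finitely many values. It vanishes when there are finitely many ticks, and in particular on finite words.

\begin{ex}
In Example \ref{triangle}, take $z=abc$, $\alpha=ba$ and $\beta=ca$. In both words the ticks are the $a$-events. The sequence $d_{\alpha\beta}$ repeats $0,0,-1$ on $(abc)^\omega$ and $0,0,1$ on $(acb)^\omega$. So $\rho_{\alpha\beta}$ equals $0$ and $1$ respectively.
\end{ex}

\begin{lem}\label{phase}
The phase is readable. If the heads of $\alpha$ and $\beta$ lie in $A_p$, then $e\mapsto d_{\alpha\beta}(e+1)$, specified on $p$-events, is local on each fibre of $\rho$.
\end{lem}
\begin{proof}
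The observable $\eta=\iota_\alpha-\iota_\beta$ is local and vanishes outside $p$-events. Its sum over the events $x$ with $i\le x<j$ is $d_{\alpha\beta}(i)-d_{\alpha\beta}(j)$, which has absolute value at most $2B$. Lemma \ref{sums}, with $N=2B$, gives
\[
d_{\alpha\beta}(i)-\rho_{\alpha\beta}=\liminf_{j\to\infty}\bigl(d_{\alpha\beta}(i)-d_{\alpha\beta}(j)\bigr)=\sigma\bigl(\eta_p(w,i-1)\bigr).
\]
For $i=1$ the right-hand side is readable, and so is $d_{\alpha\beta}(1)$ by Lemma \ref{routes}$(ii)$. Thus $\rho_{\alpha\beta}$ is readable. For $i=e+1$ the right-hand side is local, which proves the second claim.
\end{proof}

\begin{prop}\label{rounds}
Let $h(e)=T(f)$, where $f$ is the first $z_1$-event in $\fut e$, and let $h(e)=0$ if there is none. Then $h$ is a countdown on each fibre of $\rho$, and its slices avoid $z$.
\end{prop}
\begin{proof}
If every letter occurs infinitely often, then $f$ always exists, by connectedness. Otherwise $T\ge0$. Since $T$ is non-increasing, (C1) follows. Next, we claim that
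\begin{equation}\label{max}
h(e)=\max\{n_\alpha(e)\colon\alpha\text{ has head }\lambda(e)\}.
\end{equation}

Unwinding the definition along $\alpha$, either $n_\alpha(e)=T(f')$ for some $z_1$-event $f'\succeq e$, or $n_\alpha(e)=0$ and some letter occurs finitely often. In both cases $n_\alpha(e)\le h(e)$. If $\fut e$ has no $z_1$-event, only the second case is possible, and \eqref{max} holds. Otherwise take a shortest chain $e=e_0\to\dots\to e_r=f$. By Remark \ref{chains} and the choice of $f$, its labels are distinct, so they form a route $a_0\cdots a_r$. For $j<r$,
\[
n_{a_j\cdots a_r}(e_j)=n_{a_{j+1}\cdots a_r}(e_j)\ge n_{a_{j+1}\cdots a_r}(e_{j+1}).
\]
Hence $n_{a_0\cdots a_r}(e)\ge T(f)$, which proves \eqref{max}.

If $\beta$ has head $a$, then $n_\beta(e+1)$ is the value of $n_\beta$ at the next $a$-event, or $0$ if there is none. So \eqref{max} gives $h_a(e)=\max_\beta n_\beta(e+1)$, and
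\begin{equation}\label{maxmin}
h(e)-h_a(e)=\max_\alpha\min_\beta\bigl(\iota_\alpha(e)+d_{\alpha\beta}(e+1)\bigr),
\end{equation}
where $\alpha$ has head $\lambda(e)$ and $\beta$ has head $a$. Each term is at most $2B$, which proves (C2). When $\lambda(e)$ and $a$ share a process, Lemmas \ref{routes} and \ref{phase} show that \eqref{maxmin} is local on each fibre of $\rho$. This is (C3).

Finally, let $e_1<\dots<e_m$ spell $z$. By Lemma \ref{ticks}$(i)$, $T(e_1)>T(e_m)$. We have $h(e_1)=T(e_1)$ by definition, and $h(e_m)\le T(e_m)$ by \eqref{max}. So $e_1$ and $e_m$ lie in different slices.
\end{proof}

\section{Proof of Proposition \ref{readable}}\label{proof}
We argue by induction on $|A|$. If $|A|=1$, the relation $\to$ is the order of the word, so $\tau(w)$ is a definable function of $\lambda_p(w)=w$, for any $p$.

Let $|A|\ge2$. A non-empty proper subset $A'\subset A$ is a distributed alphabet, with the non-empty sets $A_p\cap A'$. Every local observable $\theta$ over $A'$ extends to a local observable $\hat\theta$ over $A$: repeat its construction, starting from the composition of $\lambda$ with a retraction $A\to A'$. The inductive hypothesis therefore shows that $\tau$ is readable on $(A')^\infty$. We distinguish two cases.

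\begin{enumerate}
\item The dependence graph is disconnected.

Write $A=A'\sqcup A''$, where both parts are non-empty and no process meets both. Let $w'$ and $w''$ be the restrictions of $w$ to the two parts. A process of $A'$ has the same events in $w$ and in $w'$, so $\hat\theta(w,e)=\theta(w',e)$ for every event $e$ of $w'$. Thus $w\mapsto\tau(w')$ is readable, and likewise $w\mapsto\tau(w'')$. By Lemma \ref{compose}, so is $\tau(w)=\mu(\tau(w')\tau(w''))$.

\item The dependence graph is connected.

Let $\KK_0$ be the set of words that omit some letter, and $\KK_1$ the set of words that avoid $z$. The set of letters occurring in $w$ is a readable function of $w$. By Remark \ref{closure}$(v)$, $\tau$ is therefore readable on $\KK_0$. By Lemma \ref{levels} and Proposition \ref{joinprop}, it is readable on $\KK_1$. By Propositions \ref{rounds} and \ref{joinprop}, it is readable on each fibre of $\rho$. Since $\rho$ is readable by Lemma \ref{phase}, Remark \ref{closure}$(v)$ shows that $\tau$ is readable on $A^\infty$.\qed
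\end{enumerate}

\section{Completeness at a single event}\label{single}
The formulas of Theorem \ref{main} start from all processes at once. Example \ref{triangle} shows that the processes taking part in an event may be too few to describe its causal future. We can now say exactly when they suffice. Recall that a graph is {\em chordal} if it has no induced cycle of length at least $4$.

\begin{teo}\label{dichotomy}
For both $\LL=\FO$ and $\LL=\MSO$, the following are equivalent.
\begin{enumerate}
\item[$(i)$] For every $\LL$-sentence $\psi$ and letter $a$ there is $\varphi\in\Psi_a$ such that, for all $a$-events $e$ of all infinite words, $\past e\models\varphi$ if and only if the trace $\fut e$ satisfies $\psi$.
\item[$(ii)$] The dependence graph is chordal, and any three pairwise dependent letters share a process.
\end{enumerate}
\end{teo}
\begin{proof}
Suppose that $(ii)$ fails. Then the dependence graph has a cycle $a_1,\dots,a_n$, $n\ge3$, of whose letters each process contains at most two. Consider the words
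\[
(a_1a_2\cdots a_n)^\omega\qquad\text{and}\qquad(a_1a_n\cdots a_2)^\omega.
\]
If $a_i\in A_p$, the labels of the $p$-events after an $a_i$-event form the word $a_i^\omega$ or $(a_ja_i)^\omega$, which depends only on $p$ and $a_i$. By induction, every local observable takes one and the same value at all $a_i$-events of both words. Yet the causal futures of the first events are chains whose second letters differ. By Proposition \ref{dictionary}$(ii)$, statement $(i)$ fails.

Suppose that $(ii)$ holds, and write the truth value of $\psi$ in the form \eqref{normal}. By Proposition \ref{dictionary}$(ii)$, it is enough to show that $e\mapsto g_p(\theta_p(w|\fut e))$ is local for each $p$. If $y$ is the first $p$-event in $\fut e$, this value is $g_p(\theta(y)\theta_p(w,y))$ by Remark \ref{closure}$(iii)$, and so it is a local observable of $y$. We shall reach $y$ from $e$, or detect its absence, in at most $|A|$ steps. Each step moves to the next occurrence of a locally determined letter that depends on the current one. Remark \ref{closure}$(i)$ will then conclude the proof. We may assume $\lambda(e)\notin A_p$.

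Add to the dependence graph a vertex $*$, adjacent to the clique $A_p$. The graph remains chordal. For a non-empty connected set $V\subseteq A\setminus A_p$, delete $V$ and its neighbours, and let $R(V)$ be the component of $*$ in what is left. Let $S(V)$ be the set of vertices outside $R(V)$ that have a neighbour in $R(V)$. Every vertex of $S(V)$ lies outside $V$ and has a neighbour in $V$, and $A_p\subseteq R(V)\cup S(V)$. Moreover, $S(V)$ is a clique. Otherwise, shortest paths through $V$ and through $R(V)$ between two non-adjacent vertices of $S(V)$ would form an induced cycle of length at least $4$.

We maintain such a set $V$ and an event $f\succeq e$, subject to two conditions:
\begin{enumerate}
\item[(a)] every letter of $S(V)$ depends on $\lambda(f)$;
\item[(b)] no event $x\in\fut e$ with $x\le f$ has its label in $R(V)\cup S(V)$.
\end{enumerate}
Initially $V=\{\lambda(e)\}$ and $f=e$.

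Let $f'$ be the first event after $f$ with label in $S(V)$. By (a), $f'\succeq e$. Its existence and its label are local observables of $f$: for $b,b'\in S(V)$, the letters $\lambda(f),b,b'$ share a process, along which the next occurrences of $b$ and $b'$ can be compared. A causal chain from $e$ can only enter $R(V)$ through $S(V)$. So (b) extends to all $x\in\fut e$ with $x<f'$, and to all $x\in\fut e$ if $f'$ does not exist. In the latter case $y$ does not exist. If $\lambda(f')\in A_p$, then $y=f'$.

In the remaining case put $b=\lambda(f')$ and $V'=V\cup\{b\}$. Then $R(V')\subseteq R(V)$, and
\[
R(V')\cup S(V')\subseteq\bigl(R(V)\cup S(V)\bigr)\setminus\{b\},
\]
so (b) holds for $(V',f')$. A letter of $S(V')$ that lies in the clique $S(V)$ is adjacent to $b$. One that lies in $R(V)$ has a neighbour in $V'$ but none in $V$, so it is adjacent to $b$ as well. Thus (a) holds for $(V',f')$. As $V$ grows at each step, the procedure stops after at most $|A|$ steps.
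\end{proof}

\section{Conclusions and further developments}
We have shown that Kamp's theorem holds for infinite traces with Thiagarajan's original operators, and that the restriction to connected formulas does not change the definable sets of traces. By Theorem \ref{dichotomy}, this cannot in general be achieved event by event. The outermost Boolean combination, which computes the phase and joins the first records, is an essential part of the translation.

Our proof goes through logical types, and gives no useful bound on the size of formulas. Starting from first-order sentences, a non-elementary growth is unavoidable already for words. This leaves room for better translations from other temporal logics.

\begin{question}
Over a fixed distributed alphabet, is there a translation of elementary size from the local logic of \cite{DG06}, or from full TrPTL, into connected TrPTL that preserves the defined set of traces?
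\end{question}

One may also look for a statement between Theorems \ref{main} and \ref{dichotomy}.

\begin{question}
Let $a\in A$. For which sets $Q\subseteq P$ is every first-order property of traces with a least event, labelled $a$, defined by a Boolean combination of formulas from the sets $\Phi_q$, $q\in Q$?
\end{question}

\end{document}
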